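\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}

\title{Crepant resolutions, complex reflections\\ and the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

Take a finite group $G$ of linear automorphisms of a complex vector
space $V_o$. By the theorem of Chevalley, Shephard and Todd, the
quotient $V_o/G$ is smooth exactly when $G$ is generated by complex
reflections. The doubled representation $V = V_o \oplus V_o^*$
behaves differently. The quotient $V/G$ is singular for every
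non-trivial $G$, and the most one can ask for is a {\em crepant}
resolution, that is, a resolution on which the volume form of $V$
has neither zeroes nor poles.

Such a resolution exists when $G$ is a cyclic group acting on a
line. It also exists when $G$ is the symmetric group permuting the
coordinates, where it is the Hilbert scheme of points in the plane.
Both groups are generated by reflections, and D.~Kaledin
\cite[Theorem 1.7]{Ka} proved that this is forced: $V/G$ can have a
smooth projective crepant resolution only if $G$ is a complex
reflection group in $V_o$.

\medskip

The purpose of this paper is to prove Kaledin's theorem by two short
computations. Let $H \subset G$ be the subgroup generated by the
reflections, and regard $H$-invariant polynomials as multivalued
functions on the resolution. The first computation shows that
differentiating them in local coordinates never creates a pole. The
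second, which is one application of the chain rule, deduces that
they are $G$-invariant. Hence $H = G$.

\medskip

We know of three earlier proofs. Kaledin extends the symplectic form
to the resolution, shows that the resolution is semismall, lifts a
$\C^*$-action to it, and identifies $V_o/G$ with a component of the
fixed locus. He then applies the Chevalley--Shephard--Todd theorem.

M.~Verbitsky \cite{V} found a much shorter proof, which covers all
finite symplectic groups (see also the survey \cite{F}). It retains
the extension of the symplectic form and semismallness, and uses
them to show that the covering of the resolution with group $G/H$ is
unramified in codimension one. The covering is then trivial, because
the resolution is simply connected and remains so after removing a
subset of codimension two.

The closest proof to ours is that of R.~Yamagishi \cite[\S 3]{Y},
who treats all finite subgroups of $SL(V)$ by an argument suggested
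by Y.~Namikawa. It combines three theorems: the classification of
crepant divisors by Y.~Ito and M.~Reid \cite{IR}, the purity of the
branch locus, and the simple connectedness of the resolution
(\cite[Theorem 7.8]{Ko}, \cite[Theorem 4.1]{V}).

The proof below uses none of these results. Our first computation
replaces semismallness, or the Ito--Reid classification. The second
replaces both purity and simple connectedness, so that no
fundamental group appears. We rely only on textbook facts about
normal varieties and finite group actions, and on the valuative
criterion of properness. Changing one line of the proof gives the
theorems of Verbitsky and Yamagishi as well.

\medskip

\noindent
The paper is arranged as follows.
\begin{itemize}
\item Section 1 fixes the terminology and states the theorems.
\item Section 2 illustrates the method on the group $\{\pm 1\}$. It
is not used later.
\item In Section 3 we compute the order of vanishing of the volume
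form along a divisor, and deduce the statement about derivatives.
\item In Section 4 we apply the chain rule and finish the proof.
\end{itemize}

The individual devices have their own history. The estimate in
Section 3 is the usual discrepancy estimate for quotient
singularities (\cite[Theorem 3.1]{R}, \cite[2.4--2.6]{IR}), and it
plays the part of Yamagishi's lemma on ramification in codimension
one. Differentiating integral functions is the idea of Zariski's
proof of purity \cite{Z}. The weighted curve of Section 4 is the one
in F.~Bogomolov's proof of simple connectedness \cite[\S 4.1]{V}, and
it defines a monomial valuation in the sense of \cite{IR}. Descent
on the degree by means of Euler's formula is familiar from
Chevalley's paper \cite{C}. Our contribution is the observation that
along this curve, the chain rule leads directly from the estimate to
the theorem.

\section{Preliminaries}

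Let $V$ be a complex vector space of dimension $N$, let $G \subset
SL(V)$ be a finite subgroup, and put $X = V/G$. We write $K = \C(V)$
for the field of rational functions on $V$, and $g^*f = f \circ g$
for $g \in G$, $f \in K$. Linear coordinates $x_1,\dots,x_N$ on $V$
give a $G$-invariant volume form
$$
\omega = dx_1 \wedge \dots \wedge dx_N.
$$
It depends on the coordinates only through a constant factor, which
will never matter.

\begin{defn}
A {\em resolution} of $X$ is a proper birational morphism
$\pi:\wt{X} \to X$ from a smooth irreducible variety. It is
{\em crepant} if $\omega$, viewed as a rational form on $\wt{X}$
through the identification $\C(\wt{X}) = K^G$, has neither zeroes nor
poles.
\end{defn}

This is the usual condition $\pi^*K_X = K_{\wt{X}}$. Indeed, a
finite subgroup of $SL(V)$ acts freely outside a subset of
codimension at least $2$, so $\omega$ trivializes $K_X$. Every smooth
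projective crepant resolution in the sense of \cite{Ka} is therefore
a crepant resolution in our sense.

A {\em complex reflection} is a linear automorphism of finite order
whose fixed vectors form a hyperplane. Here is the theorem we are
going to prove.

\begin{theorem}[Kaledin]\label{main}
Suppose that a finite group $G \subset Sp(V)$ preserves a Lagrangian
subspace $V_o$ of the symplectic vector space $V$, and that $V/G$ has
a crepant resolution. Then $G$ is generated by elements which act on
$V_o$ as complex reflections.
\end{theorem}

The symplectic form identifies $V/V_o$ with $V_o^*$, so that
\begin{equation}\label{double}
V \cong V_o \oplus V_o^*
\end{equation}
as representations of $G$. In particular, $G$ acts faithfully on
$V_o$. The proof makes no other use of the symplectic form.

To state the more general result, write the eigenvalues of $g \in G$
on $V$ as $\exp(2\pi\sqrt{-1}\,\alpha_i)$ with $0 \leq \alpha_i < 1$.
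The integer $\sum \alpha_i$ is called the {\em age} of $g$.

\begin{theorem}[Yamagishi]\label{junior}
If $G \subset SL(V)$ is finite and $V/G$ has a crepant resolution,
then $G$ is generated by elements of age $1$.
\end{theorem}

The age of a symplectic transformation $g$ is $\frac{1}{2}\codim
V^g$, so for $G \subset Sp(V)$ this is Verbitsky's theorem.

\section{The case of the group $\{\pm 1\}$}

Let $G = \{\pm 1\}$ and $N = 2n$. The element $-1$ is a reflection of
$V_o$ only for $n=1$. Blowing up the origin gives a resolution of $X$
with local coordinates $y_1 = x_1^2$ and $y_i = x_i/x_1$, $i \geq 2$.
In these coordinates,
$$
\frac{\partial x_1}{\partial y_1} = \frac{1}{2x_1}, \qquad\qquad
\omega = \frac{1}{2}\,y_1^{\,n-1}\,dy_1 \wedge \dots \wedge dy_N.
$$
Thus the two-valued function $x_1$ acquires a pole when it is
differentiated, and $\omega$ vanishes along this pole unless $n=1$.

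Neither feature is special to the blow-up. Section 3 shows that for
$n > 1$ such a pole cannot occur on a crepant resolution. Section 4
shows that some pole is unavoidable: by differentiating an odd
function we can always lower its order of vanishing along a general
line through the origin.

\section{The volume form}

Assume the hypotheses of Theorem~\ref{main}. Fix a crepant resolution
$\pi:\wt{X} \to X$, and let $H \subset G$ be the subgroup generated
by the elements which act on $V_o$ as complex reflections.

By a {\em chart} we mean a non-empty affine open subset $U = \Spec R
\subset \wt{X}$ together with functions $y_1,\dots,y_N \in R$ whose
differentials trivialize the cotangent bundle of $U$. Since $\wt{X}$
is smooth, it is covered by charts. The derivations $\partial_j =
\partial/\partial y_j$ of $K^G$ extend uniquely to the finite
extension $K$. By uniqueness they commute with $G$, and we have
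\begin{equation}\label{chain}
df = \sum_j \partial_j f \cdot dy_j, \qquad f \in K.
\end{equation}
Let $S$ be the integral closure of $R$ in $K$. Then $Z = \Spec S$ is
a normal variety with function field $K$, the group $G$ acts on it
faithfully, and $Z/G = U$. Polynomials on $V$ are integral over
$\C[V]^G \subset R$, so they belong to $S$.

\begin{lemma}\label{stable}
For every chart, the derivations $\partial_j$ preserve the ring $S^H$.
\end{lemma}

\begin{proof}
Let $f \in S^H$. The function $\partial_j f$ is $H$-invariant and $Z$
is normal, so we only have to show that $\partial_j f$ has no pole
along a given prime divisor $F \subset Z$.

Take a general point $z \in F$. Then $Z$ and $F$ are smooth at $z$,
and the stabilizer $G_z$ fixes $F$ pointwise. Being finite, $G_z$
acts linearly in suitable holomorphic coordinates $s,z_2,\dots,z_N$
centered at $z$. Since it fixes a hyperplane pointwise, it is cyclic,
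of some order $e \geq 1$. We may assume that a generator $h$ fixes
$z_2,\dots,z_N$ and that $h^*s = \zeta s$, where $\zeta =
\exp(2\pi\sqrt{-1}/e)$. Then $s^e,z_2,\dots,z_N$ are holomorphic
coordinates on $U = Z/G$ at the image of $z$. Since the resolution
is crepant,
\begin{equation}\label{order}
\omega = u \cdot s^{e-1}\,ds \wedge dz_2 \wedge \dots \wedge dz_N,
\qquad u(z) \neq 0.
\end{equation}

Now choose linear coordinates on $V$ such that $h^*x_i =
\zeta^{a_i}x_i$ with $0 \leq a_i < e$. The function $x_i \in S$ is
holomorphic at $z$, and its Taylor series involves only powers $s^m$
with $m \equiv a_i \pmod e$. Hence $x_i = s^{a_i}u_i$ with $u_i$
holomorphic, and
$$
\omega = \bigwedge_i dx_i =
s^{\sum a_i}\bigwedge_i\left(du_i + a_iu_i\frac{ds}{s}\right).
$$
The last product has at most a simple pole along $s=0$, because $ds
\wedge ds = 0$. Comparing with \eqref{order}, we obtain
\begin{equation}\label{age}
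\sum_i a_i \leq e.
\end{equation}
By \eqref{double}, each eigenvalue $\zeta^a \neq 1$ of $h$ on $V_o$
is paired with the eigenvalue $\zeta^{e-a}$ on $V_o^*$, and the pair
contributes $e$ to this sum. So there is at most one such pair, $h$
is a complex reflection of $V_o$ or the identity, and $h \in H$.

It follows that $h^*f = f$. Near $z$, the function $f$ is therefore a
holomorphic function of $s^e,z_2,\dots,z_N$, that is, the pullback of
a holomorphic germ on $U$. The same is then true of $\partial_j f$,
which consequently has no pole along $F$.
\end{proof}

\section{The chain rule}

It remains to expand the functions in $S^H$ along a curve adapted to
a given element of $G$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g \in G$ have order $r$, and let $\varepsilon$ be a primitive
$r$-th root of unity. Choose linear coordinates on $V$ such that
$g^*x_i = \varepsilon^{b_i}x_i$ with integers $b_i \geq 0$. For $f
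\in K$ put
$$
f(t) = f(t^{b_1}x_1,\dots,t^{b_N}x_N) \in K((t)).
$$
The map $f \mapsto f(t)$ is an embedding of fields, and $(g^*f)(t) =
f(\varepsilon t)$. Thus $f$ is $g$-invariant if and only if all the
exponents in the series $f(t)$ are divisible by $r$.

Polynomials are sent into $K[[t]]$, so we get a morphism $\Spec
K[[t]] \to X$ which takes the generic point to the generic point.
Since $\pi$ is proper and birational, this morphism lifts to
$\wt{X}$. Choose a chart $U = \Spec R$ containing the image of the
closed point. Then $f(t) \in K[[t]]$ for every $f \in R$. The same
holds for every $f \in S$, because $K[[t]]$ is integrally closed.

We claim that $g$ fixes every element of $S^H$. If not, then among
the exponents occurring in the series $f(t)$, $f \in S^H$, there is a
least one which is not divisible by $r$. Call it $m$, and let $f \in
S^H$ be a function in whose series it occurs. By \eqref{chain},
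$$
t\,\frac{d}{dt}f(t) =
\sum_j (\partial_j f)(t) \cdot t\,\frac{d}{dt}y_j(t).
$$
The exponent $m$ occurs on the left, since $m \neq 0$. On the right,
each $t\frac{d}{dt}y_j(t)$ is a power series in $t^r$ without
constant term, since $y_j \in R$ is $g$-invariant. Hence one of the
series $(\partial_j f)(t)$ contains an exponent $m - kr$ with $k \geq
1$. But $\partial_j f \in S^H$ by Lemma~\ref{stable}, and this
contradicts the choice of $m$.

So $g$ fixes $S^H$, and with it the field of fractions $K^H$ of
$S^H$. By Galois theory, $g \in H$. Since $g$ was arbitrary, $G = H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{junior}]
Let $H$ be instead the subgroup generated by the elements of age $1$.
The subspace $V_o$ was used only once above, to deduce from
\eqref{age} that $h \in H$. But \eqref{age} says that the age of $h$
is $0$ or $1$, and an element of age $0$ is the identity. So again $h
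\in H$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
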